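\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\loc}{\textnormal{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\divg}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A sharp criterion for holomorphy and harmonicity]{A sharp $\log\log$ criterion for holomorphic and harmonic functions in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a function with values in a Banach space $X$ which is harmonic when tested with a separating set of functionals. Arendt, Bernhard and Kreuter proved that $f$ is harmonic if $\|f\|$ has a locally integrable majorant. We show that in $\R^d$ it suffices that $\log^+\log^+|\langle f,x'\rangle|$ lies locally in the Lorentz space $L^{d-1,(d-1)/d}$ for each $x'\in X'$. For holomorphic functions on $\C^n$ the corresponding space is $L^{1,1/2}$, independently of $n$. These conditions are sharp in every infinite-dimensional Banach space. Both the criterion and its sharpness extend to elliptic operators in divergence form with Lipschitz coefficients.
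\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex (real) Banach space and let $\Omega$ be an open set in $\C^n$ (in $\R^d$, $d\geq2$). A function $f:\Omega\to X$ is \emph{very weakly holomorphic (very weakly harmonic)} if the functionals $x'\in X'$ for which $x'\circ f$ is holomorphic (harmonic) separate the points of $X$. We treat the two cases in parallel, and \emph{in the holomorphic case we put $d:=2$, whatever the value of $n$}. A function is \emph{locally $L^1$-bounded} if its norm is dominated almost everywhere by an element of $L^1_\loc(\Omega,\R)$. This article deals with the question of how large a very weakly holomorphic (harmonic) function has to be if it is not holomorphic (harmonic).\\

Such functions exist \cite[Theorem 1.5]{AN}. Grosse-Erdmann \cite{GE} proved that in the holomorphic case they cannot be locally bounded. Arendt and Nikolski \cite{AN} derived this from the Krein-\v{S}mulyan theorem, and Arendt \cite{A} obtained the harmonic counterpart. Arendt, Bernhard and Kreuter \cite[Theorem 1.1]{ABK} then showed, in $\C$ and in $\R^d$, that they cannot even be locally $L^1$-bounded. We will see that the true threshold lies two exponentials higher and that no majorant of the norm is needed.

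We write $|F|$ for the outer Lebesgue measure of a set $F$ and put $E(t):=\exp(\exp t)$. For a scalar function $v$ on $\Omega$ (the value $\infty$ is allowed) and an open set $U\Subset\Omega$ let
\[
U_t(v):=\{\xi\in U:|v(\xi)|>E(t)\}\qquad(t\geq0).
\]
We say that $v\in\LL_d(\Omega)$ if
\begin{equation}\label{class}
\int_0^\infty\left(\frac{|U_t(v)|}{t}\right)^{1/d}dt<\infty\qquad\text{for all open }U\Subset\Omega.
\end{equation}
For measurable $v$ this means that $\log^+\log^+|v|$ belongs locally to the Lorentz space $L^{d-1,(d-1)/d}$. The main result reads as follows.

\begin{theorem}\label{main}
A function $f:\Omega\to X$ is holomorphic (harmonic) if and only if it is very weakly holomorphic (very weakly harmonic) and $x'\circ f\in\LL_d(\Omega)$ for every $x'\in X'$.
\end{theorem}

Neither measurability nor uniformity in $x'$ is assumed. If $f$ is locally $L^1$-bounded, then $|U_t(x'\circ f)|=O(1/E(t))$, so the theorem contains that of \cite{ABK}. The integral in \eqref{class} is the correct one, regardless of the geometry of $X$.

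\begin{theorem}\label{sharp}
Let $\dim X=\infty$ and let $\Omega$ be bounded and non-empty. Let $\mu:[0,\infty)\to(0,\infty)$ be non-increasing with
\begin{equation}\label{lower}
\inf_{t\geq0}\,(1+t)^\kappa\mu(t)>0\qquad\text{for some }\kappa>0.
\end{equation}
Then the following assertions are equivalent.
\begin{compactenum}[(i)]
\item Every very weakly holomorphic (harmonic) $f:\Omega\to X$ with
\begin{equation}\label{distribution}
|\{\xi\in\Omega:\|f(\xi)\|>E(t)\}|\leq\mu(t)\qquad(t\geq0)
\end{equation}
is holomorphic (harmonic).
\item $I_d(\mu):=\int_0^\infty(\mu(t)/t)^{1/d}\,dt<\infty$.
\end{compactenum}
\end{theorem}

The assumption \eqref{lower} is used only for (i)$\Rightarrow$(ii), and we do not know whether it can be omitted. It is mild, since adding $(1+t)^{-d}$ to $\mu$ does not affect (ii). In terms of integrable majorants we obtain

\begin{corollary}\label{orlicz}
Let $X$ and $\Omega$ be as in Theorem \ref{sharp} and let $\varphi:[0,\infty)\to[1,\infty)$ be non-decreasing and of at most polynomial growth. Then the following assertions are equivalent.
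\begin{compactenum}[(i)]
\item Every very weakly holomorphic (harmonic) $f:\Omega\to X$ for which $\varphi(\log^+\log^+\|f\|)$ is locally $L^1$-bounded is holomorphic (harmonic).
\item $\int_0^\infty\varphi(t)^{-1/(d-1)}\,dt<\infty$.
\end{compactenum}
\end{corollary}

Thus $\|f\|$ may be replaced by $(\log^+\log^+\|f\|)^p$ in the criterion of \cite{ABK} precisely when $p>1$ (when $p>d-1$).\\

The closest scalar results are the $\log\log$ theorems going back to Carleman, Levinson and Sj\"oberg. By work of Domar \cite{D57,D88} and Rippon \cite{Ri}, the subharmonic functions below a majorant $g$ in $\R^d$ are locally uniformly bounded above if $\int_0^1(\log^+g^*(s^d))^{1-1/d}\,ds<\infty$, where $g^*$ is the decreasing rearrangement; see \cite[Section 4.1]{Ra} for a recent account. This is \eqref{class} for $v=e^g$, so the form of our condition is Domar's. Scalar examples concerning sharpness can be found in \cite{D57,Ri}, and \cite{D88} also treats certain elliptic and parabolic equations.

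Inserting the subharmonic theorem into the proof in \cite{ABK} gives the case $n=1$ of Theorem \ref{main} under the stronger hypothesis $\|f\|\in\LL_2(\Omega)$. In $\C^n$ it requires $2n$ in place of $2$, that is, $p>2n-1$ in place of $p>1$. For harmonic $u$ it applies to $|u|$ but not to $\log|u|$, and one logarithm is lost. Logunov \cite{Lo} and Logunov and Papazov \cite{LP} recovered the second logarithm for majorants which depend on one coordinate only. We obtain it for arbitrary majorants, remove the dependence on $n$, dispense with a common majorant, and prove sharpness in each infinite-dimensional space. The majorants of \cite{Lo,LP} are covered by a refinement, Theorem \ref{refined}.

The scalar estimate is proved in Section \ref{scalar} and Theorem \ref{main} in Section \ref{vector}. Sections \ref{potentials} and \ref{optimality} contain the counterexamples. In Section \ref{elliptic} we show that all three results remain true for each symmetric elliptic operator $\divg(A\nabla\,\cdot\,)$ with Lipschitz coefficients.

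\section{Harmonic and Holomorphic Functions -- The Scalar Case}\label{scalar}

Balls are open, and $2B$ is the ball concentric with $B$ of twice the radius. Besides linearity and continuity we will use only the following five facts. In (P3) and (P4) the holomorphic case is restricted to $n=1$.

\smallskip
\begin{compactenum}[(P1)]
\item If $u$ is holomorphic (harmonic) near a closed ball, then the maximum of $|u|$ over this ball is attained on the boundary.
\item Locally bounded sets of scalar holomorphic (harmonic) functions are equicontinuous, and locally uniform limits of such functions are holomorphic (harmonic).
\item There are $C_0\geq1$ and $\alpha\in(0,1)$ such that
\[
\sup_B|u|\leq C_0\Big(\sup_S|u|\Big)^\alpha\Big(\sup_{2B}|u|\Big)^{1-\alpha}
\]
whenever $B$ is a ball of radius at most $1$, the scalar function $u$ is bounded and holomorphic (harmonic) in $2B$, and $S\subset B$ is measurable with $|S|\geq4^{-d}|B|$.
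\item For every ball $D$ there is a continuous scalar function $G$ on $\{(\xi,\eta)\in D\times D:\xi\neq\eta\}$, holomorphic (harmonic) in each variable, such that $|G(\xi,\eta)|\leq C_G|\xi-\eta|^{1-d}$ for some constant $C_G$ and such that each $G(\cdot,\eta)$ is unbounded near $\eta$.
\item If $x'\circ f$ is holomorphic (harmonic) for all $x'\in X'$, then so is $f:\Omega\to X$.
\end{compactenum}
\smallskip

The first two are classical. Property (P3) is the propagation of smallness from measurable sets. For harmonic functions it is due to Nadirashvili, see \cite[Section 1.2 and Theorem 2.1]{LM}, and the holomorphic case follows by taking real and imaginary parts. In (P4) take $G(\xi,\eta)=(\xi-\eta)^{-1}$ (the fundamental solution of the Laplacian at $\xi-\eta$). For (P5) see \cite[Theorem 8.12]{Mu} and \cite[Lemma 3.1]{ABK}.\\

We measure level sets in two ways. For a bounded set $F$ and $t>0$ put
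\[
\gamma(F,t):=\left(\frac{|F|}{t}\right)^{1/d},\qquad
\gamma^*(F,t):=\sup\frac1m\sum_{j=1}^m\frac{|F\cap B_j|}{|B_j|}\,r_j,
\]
where the supremum is taken over all integers $m\geq t$ and all pairwise disjoint balls $B_1,\ldots,B_m\subset\R^d$, with radii $r_1,\ldots,r_m$. The quantity $\gamma^*$ is used only in the harmonic case and for $n=1$. Both quantities are non-decreasing in $F$ and non-increasing in $t$. For $T\geq0$ let
\[
J_T(v,U):=\int_0^\infty\gamma(U_{T+t}(v),t)\,dt,\qquad
J_T^*(v,U):=\int_0^\infty\gamma^*(U_{T+t}(v),t)\,dt.
\]
Condition \eqref{class} says that $J_0(v,U)<\infty$.

\begin{lemma}\label{comparison}
There is $C=C(d)$ such that $\gamma^*(F,t)\leq C\gamma(F,t)$ for all bounded $F\subset\R^d$. If $F\subset\{\xi:\xi\cdot\omega\in F_1\}$ for a unit vector $\omega$ and a measurable set $F_1\subset\R$, then also $\gamma^*(F,t)\leq C|F_1|$.
\end{lemma}

\begin{proof}
The ratio $|F\cap B_j|/|B_j|$ is at most its own $d$-th root, so the $j$-th summand is at most $C|F\cap B_j|^{1/d}$. As $\sum_j|F\cap B_j|\leq|F|$, concavity bounds the mean by $C(|F|/m)^{1/d}$. In the second situation $|F\cap B_j|\leq(2r_j)^{d-1}|F_1|$, so each summand is at most $C|F_1|$.
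\end{proof}

The next proposition is the scalar core of Theorem \ref{main}. Following the growth of $u$ along a chain of balls is Domar's method \cite{D57}, and its combination with (P3) is taken from \cite{LP}. We place the balls in disjoint shells, so that their contributions to the level sets add up.

\begin{proposition}\label{estimate}
There are $c,T_0>0$ with the following property. Let $U=B(\xi_0,R)$ with $R\leq1$, let $T\geq T_0$, and let $u$ be a scalar function which is holomorphic (harmonic) near $\overline U$ and satisfies $|u(\xi_0)|>E(T+2)$.
\begin{compactenum}[(a)]
\item In the harmonic case and for $n=1$ one has $J^*_T(u,U)\geq cR$ and $J_T(u,U)\geq cR$.
\item In the holomorphic case one has $J_T(u,U)\geq cR^n$.
\end{compactenum}
\end{proposition}

\begin{proof}
(a) Choose $a\in(0,1]$ such that $\theta:=\alpha/e+(1-\alpha)e^a<1$, and then $T_0>0$ such that $(1-\theta)e^{T_0}>\log C_0$. The function $M(s):=\max_{|\xi-\xi_0|\leq s}|u(\xi)|$ is continuous and non-decreasing on $[0,R]$, and $M(0)=E(\tau)$ for some $\tau>T+2$. Let $N\geq1$ be the least integer with $M(R)\leq E(\tau+aN)$. There are $0=s_0<s_1<\dots<s_N=R$ such that $M(s_k)=E(\tau+ak)$ for $0\leq k<N$. For $1\leq k\leq N$ use (P1) to find a unit vector $\omega_k$ with $|u(\xi_0+s_{k-1}\omega_k)|=M(s_{k-1})$, and put
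\[
r_k:=\tfrac13(s_k-s_{k-1}),\qquad B_k:=B\big(\xi_0+(s_{k-1}+r_k)\omega_k,r_k\big).
\]
The ball $B_k$ lies in the shell $s_{k-1}<|\xi-\xi_0|<s_k$, so these balls are disjoint. Moreover $\xi_0+s_{k-1}\omega_k\in\partial B_k$ and $2B_k\subset B(\xi_0,s_k)$. We claim that
\begin{equation}\label{half}
|B_k\cap U_{T+ak}(u)|\geq\tfrac12|B_k|.
\end{equation}
Let $\ell:=\log M(s_{k-1})=e^{\tau+a(k-1)}$. Then $\log\sup_{B_k}|u|\geq\ell$ and $\log\sup_{2B_k}|u|\leq e^a\ell$. On $S:=B_k\setminus U_{T+ak}(u)$ we have $\log|u|\leq e^{T+ak}\leq\ell/e$. If \eqref{half} were false, then (P3) would give $\ell\leq\log C_0+\theta\ell$, which contradicts $\ell\geq e^{T_0}$.

Put $r_k:=0$ for $k>N$. Let $m\geq1$ and $a(m-1)<t\leq am$, so that $m\geq t$. In the definition of $\gamma^*$ we use the balls $B_k$ with $m\leq k\leq\min\{2m-1,N\}$, completed arbitrarily to a family of $m$ disjoint balls. By \eqref{half},
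\[
\gamma^*(U_{T+t}(u),t)\geq\frac1{2m}\sum_{k=m}^{2m-1}r_k.
\]
For given $k$ there are at least $k/2$ integers $m$ with $m\leq k\leq2m-1$, and each of them satisfies $1/m\geq1/k$. Hence
\[
J_T^*(u,U)\geq\frac a2\sum_{m\geq1}\frac1m\sum_{k=m}^{2m-1}r_k\geq\frac a4\sum_{k\geq1}r_k=\frac{aR}{12}.
\]
The bound for $J_T$ follows from Lemma \ref{comparison}.

(b) For a unit vector $\omega\in\C^n$ let $u_\omega(\zeta):=u(\xi_0+\zeta\omega)$ and
\[
m_\omega(t):=|\{\zeta\in\C:R/4<|\zeta|<R,\ |u_\omega(\zeta)|>E(t)\}|.
\]
By (P1) there is $\zeta_0$ with $|\zeta_0|=R/2$ and $|u_\omega(\zeta_0)|>E(T+2)$. Part (a), applied on the disc $B(\zeta_0,R/4)$, yields
\begin{equation}\label{slice}
\frac{cR}4\leq\int_0^\infty\left(\frac{m_\omega(T+t)}t\right)^{1/2}dt.
\end{equation}
The normalized surface measure $\sigma$ on the unit sphere is invariant under multiplication by unimodular scalars. Polar coordinates in $\C$ and in $\C^n$ therefore give
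\begin{align*}
\int m_\omega(t)\,d\sigma(\omega)&=2\pi\int_{R/4}^R\sigma\{\omega:\xi_0+s\omega\in U_t(u)\}\,s\,ds\\
&\leq C_nR^{2-2n}|U_t(u)|.
\end{align*}
We integrate \eqref{slice} with respect to $\sigma$ and apply the Cauchy-Schwarz inequality in $\omega$. This gives $cR/4\leq C_n^{1/2}R^{1-n}J_T(u,U)$, which is the claim after decreasing $c$.
\end{proof}

\section{Harmonic and Holomorphic Functions -- The Vector-Valued Case}\label{vector}

To apply Proposition \ref{estimate} we need $J_T(x'\circ f,U)$ to be small uniformly on the closed unit ball $B_{X'}$. Baire's theorem provides this.

\begin{lemma}\label{baire}
Let $U\Subset\Omega$ be open.
\begin{compactenum}[(a)]
\item If $J_0(v,U)<\infty$, then $J_T(v,U)\to0$ as $T\to\infty$.
\item Let $f:\Omega\to X$ satisfy $J_0(x'\circ f,U)<\infty$ for all $x'\in X'$. Then $\sup_{x'\in B_{X'}}J_T(x'\circ f,U)\to0$ as $T\to\infty$.
\end{compactenum}
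The same assertions hold for $J^*$.
\end{lemma}

\begin{proof}
Outer Lebesgue measure is subadditive and continuous along increasing sequences of arbitrary sets. Both $\gamma(\cdot,t)$ and $\gamma^*(\cdot,t)$ inherit these properties. Furthermore
\begin{equation}\label{change}
\gamma(F,t)\leq(1+t^{-1/d})\,m\,\gamma(F,m)\qquad(t>0,\ m=1,2,\ldots).
\end{equation}
This also holds for $\gamma^*$, because every ball belongs to a family of $m$ disjoint balls. Only these properties and monotonicity are used below, so the proof covers $J^*$ as well.

(a) The function $t\mapsto\gamma(U_t(v),t)$ is non-increasing and integrable, whence $m\gamma(U_m(v),m)\to0$. By \eqref{change} we have $\gamma(U_{T+t}(v),t)\to0$ as $T\to\infty$ for every $t>0$, and dominated convergence applies.

(b) Write $q_T(x'):=J_T(x'\circ f,U)$. If $x_j'\to x'$ in norm, then
\[
U_t(x'\circ f)\subset\bigcup_i\bigcap_{j\geq i}U_t(x_j'\circ f)\qquad(t\geq0).
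\]
Continuity along increasing sequences and Fatou's lemma show that $q_T(x')\leq\liminf_jq_T(x_j')$. Let $\varepsilon>0$. The sets $\{q_T\leq\varepsilon\}$, $T\in\N$, are thus closed, and they cover $X'$ by (a). By Baire's theorem there are $T_1$, $x_0'\in X'$ and $\delta>0$ such that $q_{T_1}\leq\varepsilon$ on $x_0'+\delta B_{X'}$. Choose $T\geq T_1$ such that $E(t+1)\geq2E(t)/\delta$ for all $t\geq T$. Given $x'\in B_{X'}$, put $x_1':=x_0'+\delta x'$. Then
\[
U_{t+1}(x'\circ f)\subset U_t(x_0'\circ f)\cup U_t(x_1'\circ f)\qquad(t\geq T),
\]
and so $q_{T+1}(x')\leq q_T(x_0')+q_T(x_1')\leq2\varepsilon$. Since $q_T$ is non-increasing in $T$, the claim follows.
\end{proof}

The Krein-\v{S}mulyan theorem \cite[Corollary 2.7.12]{Me} states that a subspace $Y\subset X'$ is weak-$\ast$ closed as soon as $Y\cap B_{X'}$ is. We use it in the same way as \cite{AN,A,ABK}.

\begin{proof}[Proof of Theorem \ref{main}]
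Continuous functions belong to $\LL_d(\Omega)$, so the conditions are necessary. For the converse let $Y$ be the space of all $x'\in X'$ for which $x'\circ f$ is holomorphic (harmonic). It is separating and hence weak-$\ast$ dense.

Let $U=B(\xi_0,2R)\Subset\Omega$ with $R\leq1$. By Lemma \ref{baire} there is $T\geq T_0$ such that $J_T(x'\circ f,U)$ is less than $cR^n$ (less than $cR$) for all $x'\in B_{X'}$. Proposition \ref{estimate}, applied on $B(\xi,R)\subset U$, shows that
\[
|\langle f(\xi),x'\rangle|\leq E(T+2)\qquad(\xi\in B(\xi_0,R),\ x'\in Y\cap B_{X'}).
\]
So $\{x'\circ f:x'\in Y\cap B_{X'}\}$ is locally bounded. If a net $(x_i')$ in $Y\cap B_{X'}$ converges weak-$\ast$ to $x'$, then $x_i'\circ f\to x'\circ f$ pointwise. By (P2) the convergence is locally uniform and $x'\in Y$. Thus $Y\cap B_{X'}$ is weak-$\ast$ closed. It follows that $Y=X'$, and (P5) completes the proof.
\end{proof}

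Using $J^*$ we can also take the shape of the level sets into account.

\begin{theorem}\label{refined}
Let $\Omega\subset\C$ ($\Omega\subset\R^d$) be open and let $f:\Omega\to X$ be very weakly holomorphic (harmonic). If $J_0^*(x'\circ f,U)<\infty$ for all $x'\in X'$ and all balls $U\Subset\Omega$, then $f$ is holomorphic (harmonic).
\end{theorem}

\begin{proof}
Replace $J$ by $J^*$ in the preceding proof and use Proposition \ref{estimate}(a).
\end{proof}

By Lemma \ref{comparison} this hypothesis is implied by that of Theorem \ref{main}. It also holds under Levinson's condition $|\langle f(\xi),x'\rangle|\leq g(\xi\cdot\omega)$ with $\log^+\log^+g\in L^1_\loc(\R)$, as considered in \cite{Lo,LP}. Here both $g$ and the unit vector $\omega$ may depend on $x'$.

We close the section with the corresponding extension of the Vitali theorem in \cite{ABK}. By a \emph{set of uniqueness} we mean a subset of $\Omega$ on which no non-zero scalar holomorphic (harmonic) function on $\Omega$ vanishes identically.

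\begin{theorem}[Vitali]
Let $f_k:\Omega\to X$, $k\in\N$, be holomorphic (harmonic) with $\sup_k|x'\circ f_k|\in\LL_d(\Omega)$ for every $x'\in X'$. If $(f_k)$ converges pointwise on a set of uniqueness, then it converges locally uniformly on $\Omega$ to a holomorphic (harmonic) function.
\end{theorem}

\begin{proof}
By Lemma \ref{baire}(a) and Proposition \ref{estimate} the sequence $(x'\circ f_k)$ is bounded on compact sets for each $x'$. By the uniform boundedness principle so is $(f_k)$. We can now argue as in \cite{AN,ABK}. The function $F:=(f_k):\Omega\to\ell^\infty(\N,X)$ is holomorphic (harmonic) by Theorem \ref{main}. A functional which annihilates the closed subspace of convergent sequences annihilates $F$ on the set of uniqueness and hence on $\Omega$. So $(f_k)$ converges pointwise. It is equicontinuous because $F$ is continuous, and the assertion follows from (P2) and (P5).
\end{proof}

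\section{Potentials with Small Level Sets}\label{potentials}

In this section $n=1$ in the holomorphic case. We construct scalar functions by pushing a pole out of $\Omega$ through a thin tube, as in the proof of Runge's theorem. Two elementary lemmas determine the width of the tube.

\begin{lemma}\label{dyadic}
Let $\mu:[0,\infty)\to[0,\infty)$ be non-increasing with limit $0$ and put $v_k:=\mu(2^k)-\mu(2^{k+1})$. Then $I_d(\mu)<\infty$ if and only if $\sum_{k\geq0}2^{k(1-1/d)}v_k^{1/d}<\infty$.
\end{lemma}

\begin{proof}
By monotonicity $I_d(\mu)$ is finite if and only if $\sum_k2^{k(1-1/d)}\mu(2^k)^{1/d}$ is. Now use $v_k^{1/d}\leq\mu(2^k)^{1/d}\leq\sum_{j\geq k}v_j^{1/d}$ and $\sum_{k\leq j}2^{k(1-1/d)}\leq C2^{j(1-1/d)}$.
\end{proof}

\begin{lemma}\label{radii}
Let $\mu$ be as in Theorem \ref{sharp} with $I_d(\mu)=\infty$, and let $\delta,\rho>0$. There are $r_k>0$, $k\geq1$, such that
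\[
r_{k+1}\geq\frac{r_k}2,\qquad\sum_{j\geq1}r_j=\infty,\qquad\sum_{j\geq k}r_j^d\leq\delta\mu(\rho k)\qquad(k\geq1).
\]
\end{lemma}

\begin{proof}
The hypotheses on $\mu$ are invariant under dilations of the variable, and we may multiply all $r_k$ by a small constant. It is therefore enough to obtain the last inequality with $C\mu(k/2)$ on the right, for some $C$.

There are $s_j\geq0$, $j\geq1$, with $\sum_js_j=\infty$ and $\sum_{j\geq i}s_j^d\leq\mu(i)$ for all $i\geq1$. Indeed, if $\inf\mu>0$, take a small multiple of $1/j$. Otherwise let $s_j:=(2^{-k}v_{k+1})^{1/d}$ for $2^k\leq j<2^{k+1}$. Then $\sum_js_j=\infty$ by Lemma \ref{dyadic}, and $\sum_{j\geq i}s_j^d\leq\mu(2^{k+1})\leq\mu(i)$ for $2^k\leq i<2^{k+1}$.

Put $s_0:=1$ and $r_k^d:=\sum_{i=0}^k2^{i-k}s_i^d$. Then $r_k>0$, $r_k\geq s_k$ and $r_{k+1}\geq r_k/2$. Finally,
\[
\sum_{j\geq k}r_j^d\leq2\sum_{i\geq k/2}s_i^d+2^{1-k/2}\sum_{i<k/2}s_i^d\leq2\mu(k/2)+2^{1-k/2}(1+\mu(1)),
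\]
which is at most $C\mu(k/2)$ by \eqref{lower}.
\end{proof}

The cost of one step comes from (P3), the same inequality that gave the positive result. We use the duality between unique continuation and approximation due to Lax and Malgrange; for a quantitative version of it see \cite{RS}. Let $b:=3/\alpha$. Measures are complex (real) Borel measures, and $\|\nu\|$ denotes the total variation.

\begin{lemma}\label{sweep}
Let $0<r\leq1$ and $M\geq C_0$, and let $\nu$ be a measure on $\overline B(p,r)$ with $\|\nu\|\leq M$. Then there is a measure $\nu'$ on $\overline B(p,r/4)$ with $\|\nu'\|\leq M^b$ such that
\[
\left|\int h\,d\nu-\int h\,d\nu'\right|\leq\frac1M\sup_{B(p,2r)}|h|
\]
for all scalar $h$ which are holomorphic (harmonic) near $\overline B(p,2r)$.
\end{lemma}

\begin{proof}
Let $K_1:=\overline B(p,r/4)$, $K_2:=\overline B(p,2r)$ and $m_i:=\max_{K_i}|h|$. By (P3),
\[
\left|\int h\,d\nu\right|\leq M^2m_1^\alpha m_2^{1-\alpha}\leq(M^bm_1)^\alpha\left(\frac{m_2}M\right)^{1-\alpha}\leq M^bm_1+\frac{m_2}M.
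\]
Equip $C(K_1)\times C(K_2)$ with the norm $M^b\|h_1\|_\infty+M^{-1}\|h_2\|_\infty$. The functional $(h|_{K_1},h|_{K_2})\mapsto\int h\,d\nu$, defined on a subspace, has norm at most $1$. By the theorems of Hahn-Banach and Riesz there are measures $\nu'$ on $K_1$ and $\nu''$ on $K_2$ with $\|\nu'\|\leq M^b$, $\|\nu''\|\leq M^{-1}$ and $\int h\,d\nu=\int h\,d\nu'+\int h\,d\nu''$ for all such $h$.
\end{proof}

We denote by $e_1,e_2$ the first two unit vectors of $\R^d$.

\begin{proposition}\label{tube}
Let $\Omega$ and $\mu$ be as in Theorem \ref{sharp} with $I_d(\mu)=\infty$. Let $p\in\Omega$, $H:=p+[0,\infty)e_1$ and $0<\varepsilon<1$. Then there is a scalar holomorphic (harmonic) function $u$ on $\Omega$ such that
\begin{compactenum}[(a)]
\item $|u(\xi)|\leq\varepsilon$ whenever $\dist(\xi,H)\geq\varepsilon$,
\item $|u(q)|\geq1/\varepsilon$ for some $q\in\Omega\cap B(p,\varepsilon)$,
\item $|\{\xi\in\Omega:|u(\xi)|+1>E(t)\}|\leq\varepsilon\mu(t)$ for all $t\geq0$.
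\end{compactenum}
\end{proposition}

\begin{proof}
\emph{Step 1: The pole.} Let $G$ be given by (P4) for $D:=B(p,\diam\Omega+3)$, and let $w:=\lambda G(\cdot,p)$ with $0<\lambda<1$. Since $E(t)-2\geq E(t)/4$, the set $\{|w|+2>E(t)\}$ lies in a ball of radius $(4\lambda C_G/E(t))^{1/(d-1)}$. In view of \eqref{lower} we can fix $\lambda$ so small that $|w|\leq\varepsilon/2$ outside $B(p,\varepsilon)$ and
\begin{equation}\label{pole}
|\{|w|+2>E(t)\}|\leq\tfrac\varepsilon2\mu(t)\qquad(t\geq0).
\end{equation}
As $w$ is continuous off $p$ and unbounded near $p$, there is $q\in(\Omega\cap B(p,\varepsilon))\setminus H$ with $|w(q)|\geq1+1/\varepsilon$.

\emph{Step 2: The tube.} Let $\beta:=\log b$ and $M_k:=E(\beta k)=\exp(b^k)$, so that $M_{k+1}=M_k^b$. Choose $(r_k)$ according to Lemma \ref{radii} with $\rho=3\beta$ and $\delta$ so small that
\begin{equation}\label{volume}
\sum_{j\geq k}|B(0,3r_j)|\leq\tfrac\varepsilon2\mu(3\beta k)\leq\tfrac\varepsilon2\mu(\beta(k+2))\qquad(k\geq1).
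\end{equation}
We have $r_k\to0$ and $r_k\geq2^{1-k}r_1$, whereas $M_k$ grows doubly exponentially. Hence there is $m\geq1$ such that $M_m\geq C_0$ and, for all $k\geq m$,
\begin{gather}
3r_k<\min\{\varepsilon,\dist(q,H)\},\label{thin}\\
C_Gr_k^{1-d}M_k+2\leq M_{k+1},\qquad\sum_{j\geq m}\frac{C_Gr_j^{1-d}}{M_j}\leq\frac\varepsilon2.\label{errors}
\end{gather}
Put $p_m:=p$ and $p_{k+1}:=p_k+\frac14r_ke_1$. Since $\sum_kr_k=\infty$, there is a first index $N$ with $|p_N-p|\geq\diam\Omega+1$. The balls $B_k:=B(p_k,3r_k)$, $m\leq k\leq N$, lie in $D$, and $B_N\cap\Omega=\emptyset$.

\emph{Step 3: Moving the pole.} Starting from $\nu_m:=\lambda\delta_p$ we define $\nu_{k+1}:=\nu_k'$ for $m\leq k<N$ by applying Lemma \ref{sweep} with $p_k$, $r_k$ and $M_k$. This is possible because
\[
\overline B(p_k,r_k/4)\subset\overline B(p_{k+1},r_k/2)\subset\overline B(p_{k+1},r_{k+1}),
\]
so that inductively $\nu_k$ is a measure on $\overline B(p_k,r_k)$ with $\|\nu_k\|\leq M_k$. Let
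\[
u_k(\xi):=\int G(\xi,\eta)\,d\nu_k(\eta)\qquad(\xi\in\Omega\setminus B_k).
\]
Then $u_m=w$ on $\Omega\setminus B_m$. The function $u:=u_N$ is defined on all of $\Omega$. It is a locally uniform limit of Riemann sums and hence holomorphic (harmonic).

For $\xi\in\Omega\setminus B_k$ the function $G(\xi,\cdot)$ is holomorphic (harmonic) near $\overline B(p_k,2r_k)$ and bounded by $C_Gr_k^{1-d}$ on this ball. Thus $|u_k(\xi)|\leq C_Gr_k^{1-d}M_k$. If moreover $k<N$ and $\xi\notin B_{k+1}$, then $|u_{k+1}(\xi)-u_k(\xi)|\leq C_Gr_k^{1-d}/M_k$. With $V_k:=\bigcup_{k\leq j\leq N}B_j$ we infer from \eqref{errors} that $|u-u_k|\leq\varepsilon/2$ on $\Omega\setminus V_k$ for $m\leq k\leq N$, and hence
\begin{align}
|u-w|&\leq\varepsilon/2&&\text{on }\Omega\setminus V_m,\label{close}\\
|u|+1&\leq M_{k+1}&&\text{on }\Omega\setminus V_k\quad(k\geq m).\label{levels}
\end{align}
For $k>N$ the set $V_k$ is empty, and \eqref{levels} follows from the case $k=N$.

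\emph{Step 4: Conclusion.} Assertions (a) and (b) follow from \eqref{thin} and \eqref{close}. If $0\leq t<\beta(m+1)$, then the set in (c) is contained in $V_m\cup\{|w|+2>E(t)\}$ by \eqref{close}, and we use \eqref{pole} and \eqref{volume}. Otherwise $\beta(k+1)\leq t<\beta(k+2)$ for some $k\geq m$. Then $E(t)\geq M_{k+1}$, the set in (c) is contained in $V_k$ by \eqref{levels}, and \eqref{volume} applies again.
\end{proof}

\section{Sharpness of the Criterion}\label{optimality}

We now attach the functions of Proposition \ref{tube}, for disjoint tubes, to the vectors of a basic sequence. The result is a quantitative counterpart of \cite[Theorem 1.5]{AN}.

\begin{proof}[Proof of Theorem \ref{sharp}]
(ii)$\Rightarrow$(i). By \eqref{distribution} we have $x'\circ f\in\LL_d(\Omega)$ for $x'\in B_{X'}$. The class $\LL_d(\Omega)$ is invariant under multiplication by a scalar $\lambda$, since $U_{t+1}(\lambda v)\subset U_t(v)$ for large $t$. So Theorem \ref{main} applies.

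(i)$\Rightarrow$(ii). Suppose that $I_d(\mu)=\infty$. We construct a measurable, very weakly holomorphic (harmonic) function which satisfies \eqref{distribution} and is not locally bounded. In the holomorphic case assume first that $n=1$.

Fix $\xi_0\in\Omega$ and $j_0\geq1$ such that $p_j:=\xi_0+2^{-j}e_2\in\Omega$ for $j\geq j_0$. Let $u_j$ and $q_j$ be given by Proposition \ref{tube} for $p_j$ and $\varepsilon_j:=2^{-j-3}$. The open $\varepsilon_j$-neighbourhoods $Z_j$ of the half-lines $p_j+[0,\infty)e_1$ are pairwise disjoint. By Mazur's theorem \cite[Section 4.1]{Me} the space $X$ contains a basic sequence $(x_j)_{j\geq j_0}$ of unit vectors. Define
\[
f(\xi):=\sum_{j\geq j_0}u_j(\xi)x_j\qquad(\xi\in\Omega).
\]
Since $|u_j|\leq\varepsilon_j$ outside $Z_j$, the series converges absolutely at every point, and $f$ is measurable. On $\Omega\cap Z_j$ the functions $\|f\|$ and $|u_j|$ differ by at most $1$, and $\|f\|\leq1$ outside $\bigcup_jZ_j$. Therefore
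\[
|\{\|f\|>E(t)\}|\leq\sum_j\varepsilon_j\mu(t)\leq\mu(t)\qquad(t\geq0).
\]
Moreover $q_j\to\xi_0$ and $\|f(q_j)\|\geq\varepsilon_j^{-1}-1\to\infty$.

Let $W$ be the set of all $x'\in X'$ which vanish on all but finitely many $x_j$. For $x'\in W$ the function $x'\circ f$ is a finite linear combination of the $u_j$. To see that $W$ is separating, let $x\neq0$ and let $X_0$ be the closed span of the $x_j$. If $x\notin X_0$, then some functional vanishes on $X_0$ but not at $x$. If $x\in X_0$, then some coefficient functional is non-zero at $x$, and its Hahn-Banach extensions lie in $W$.

If $n>1$, let $\Omega_1\subset\C$ be the projection of $\Omega$ onto the first coordinate and choose a ball $Q\subset\C^{n-1}$ with $\Omega\subset\Omega_1\times Q$. Construct $f_1$ as above for $\Omega_1$ and $\mu/|Q|$. Then $f(z):=f_1(z_1)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orlicz}]
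Note that (ii) holds if and only if $\sum_k2^k\varphi(2^k)^{-1/(d-1)}<\infty$.

(ii)$\Rightarrow$(i). Let $g\in L^1_\loc(\Omega,\R)$ be the majorant and let $U\Subset\Omega$ be open. Then
\[
|U_t(\|f\|)|\leq\mu(t):=|\{\xi\in U:g(\xi)\geq\varphi(t)\}|,
\]
and $\mu(t)\to0$ because $\varphi(t)\to\infty$. In the notation of Lemma \ref{dyadic} we have $\sum_k\varphi(2^k)v_k\leq\int_Ug$. H\"older's inequality gives
\[
\sum_k2^{k(1-\frac1d)}v_k^{\frac1d}\leq\Big(\sum_k\varphi(2^k)v_k\Big)^{\frac1d}\Big(\sum_k2^k\varphi(2^k)^{-\frac1{d-1}}\Big)^{1-\frac1d}<\infty.
\]
Hence $\|f\|$, and with it every $x'\circ f$, belongs to $\LL_d(\Omega)$. Now apply Theorem \ref{main}.

(i)$\Rightarrow$(ii). Suppose that (ii) fails. Put $a_k:=2^k\varphi(2^{k+1})^{-1/(d-1)}$ and $\sigma_k:=a_0+\dots+a_k$, so that $\sigma_k\to\infty$. By the Abel-Dini theorem $\sum_ka_k/\sigma_k=\infty$ and $\sum_ka_k/\sigma_k^d<\infty$. Choose $\kappa>1$ with $\varphi(t)=O(t^{\kappa-1})$ as $t\to\infty$ and let
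\[
w_k:=\frac{a_k}{\sigma_k^d\,\varphi(2^{k+1})}+2^{-\kappa k},\qquad\mu(t):=\sum_{k\geq0,\ 2^{k+1}>t}w_k.
\]
Then $\sum_k\varphi(2^{k+1})w_k<\infty$ and $2^{k(1-1/d)}w_k^{1/d}\geq a_k/\sigma_k$. Since $\mu\geq w_k$ on $[0,2^{k+1})$, the function $\mu$ satisfies \eqref{lower} and $I_d(\mu)=\infty$. Let $f$ be the measurable counterexample from the preceding proof. The distribution function of $\log^+\log^+\|f\|$ is at most $\mu$, and $\mu$ is the distribution function of a step function which takes the value $2^{k+1}$ on a set of measure $w_k$. Comparing decreasing rearrangements we find
\[
\int_\Omega\varphi(\log^+\log^+\|f\|)\leq\varphi(0)|\Omega|+\sum_k\varphi(2^{k+1})w_k<\infty.
\]
So (i) fails.
\end{proof}

\section{Elliptic Operators in Divergence Form}\label{elliptic}

Finally we show that the threshold does not depend on the operator. Let $X$ be real and let $A=(a_{ij}):\R^d\to\R^{d\times d}$ be symmetric and Lipschitz continuous with
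\[
\Lambda^{-1}|\eta|^2\leq A(\xi)\eta\cdot\eta\leq\Lambda|\eta|^2\qquad(\xi,\eta\in\R^d)
\]
for some $\Lambda\geq1$. Put $L:=\divg(A\nabla\,\cdot\,)$. We call $f:\Omega\to X$ \emph{$L$-harmonic} if $f\in C^1(\Omega,X)$ and
\[
\sum_{i,j}\int_\Omega a_{ij}\,D_i\psi\,D_jf=0\qquad(\psi\in C_c^\infty(\Omega,\R)).
\]
\emph{Very weakly $L$-harmonic} functions are defined as before.

\begin{theorem}
Theorems \ref{main} and \ref{sharp}, Corollary \ref{orlicz} and the results of Section \ref{vector} remain true if ``harmonic'' is replaced by ``$L$-harmonic''.
\end{theorem}

\begin{proof}
We have to verify (P1)--(P5). Property (P1) is the weak maximum principle \cite[Theorem 8.1]{GT}. Scalar weak solutions of $Lu=0$ are locally of class $C^{1,1/2}$, and
\begin{equation}\label{schauder}
\|u\|_{C^{1,1/2}(\overline B)}\leq C_B\sup_{2B}|u|
\end{equation}
for every ball $B$ with $2B\Subset\Omega$ \cite[Section 8.11]{GT}. Together with the Arzel\`a-Ascoli theorem this gives (P2).

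Property (P3) is the theorem of Logunov and Malinnikova \cite[Theorem 2.1 and Proposition 4.1]{LM}; see also \cite[Section 3]{LP}. The constants are uniform in $B$, since rescaling a ball of radius at most $1$ to the unit ball preserves $\Lambda$ and does not increase the Lipschitz constant of $A$.

For (P4) let $G$ be the Green function of $L$ on $2D$. It is symmetric and solves the equation in each variable off the diagonal. On $D\times D$ it lies between two positive multiples of the Green function of the Laplacian on $2D$ \cite[Theorem 7.1]{LSW}. This gives the upper bound and the unboundedness, and joint continuity off the diagonal follows from \eqref{schauder}.

To prove (P5), suppose that $x'\circ f$ is $L$-harmonic for all $x'\in X'$. Then $f$ is locally bounded by the uniform boundedness principle, and \eqref{schauder} yields $\|x'\circ f\|_{C^{1,1/2}(\overline B)}\leq C\|x'\|$. Hence $f$ is locally Lipschitz continuous, and the difference quotients $Q_hf:=h^{-1}(f(\cdot+he_j)-f)$ in the $j$-th coordinate direction satisfy
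\[
\|Q_hf(\xi)-Q_{h'}f(\xi)\|\leq C(|h|^{1/2}+|h'|^{1/2})
\]
for small $h,h'\neq0$, locally uniformly in $\xi$. So they converge locally uniformly and $f\in C^1(\Omega,X)$. The integral identity follows by applying functionals.
\end{proof}

\end{document}
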